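\documentclass[aps,prl,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Discrete breathers in systems with polynomial potentials: analytic solutions and their stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct lattice Hamiltonians with polynomial finite-range potentials and a dispersive phonon band which have exponentially localized breathers in elementary closed form, in every dimension $d$. Quartic potentials suffice, and the core of the breather may have any shape. For potentials of degree six and eight we prove linear stability on the infinite lattice without a small parameter. A second construction gives explicit periodic and quasiperiodic breathers for an arbitrary prescribed harmonic lattice.
\end{abstract}

\maketitle

\section{Introduction}

Nonlinear lattices support time-periodic and spatially localized motions, known as discrete breathers or intrinsic localized modes \cite{st88,ma94}. The frequencies $\Omega_q$ of small plane waves fill a bounded band, so a nonlinear oscillation can avoid this band together with all its harmonics. Breathers have been observed in waveguide arrays, Josephson ladders and micromechanical arrays (see \cite{fg08} for a review).

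Formulas for breathers are rare. Ovchinnikov and Flach \cite{of99} obtained explicit, exponentially localized solutions $x_l=u_lG(t)$ in one and more dimensions. Their potentials are homogeneous of degree two but not quadratic. They are therefore not twice differentiable at $x=0$, and the state on which the breather sits has no phonon spectrum. Nonintegrability was conjectured in \cite{of99}, while linear stability and multisite solutions were left open.

The other explicit breathers known to us also lie outside the setting of real particles with smooth short-range forces and dispersive phonons. Some belong to integrable lattices with a different kinetic structure \cite{al76,bl14}, or to complex fields with a phase symmetry \cite{krss05}. Some need piecewise linear forces \cite{lpr00} or impacts \cite{gm08}; for impacts, multisite solutions and monodromy matrices are available on finite chains and coupled chains \cite{gg16}. Discrete peakons \cite{cck05} need interactions of infinite range. Compact breathers occur when the linear dispersion is absent \cite{kk02} or has a flat band \cite{dmf18}.

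Here we work with translation-invariant Hamiltonians
\begin{equation}
H=\frac12\sum_{l\in\mathbb Z^d}p_l^2+W(x)\;,\qquad \ddot x=-\nabla W(x)\;,
\label{H}
\end{equation}
with one real coordinate per site, a polynomial potential $W$ of finite range, and nonconstant $\Omega_q$. Configurations are square summable, with scalar product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. To our knowledge, no exponentially localized breather of such a system has been given in closed form, even for $d=1$.

We first give one for a nonintegrable quartic chain (Sec.~\ref{s2}). We then obtain quartic models in every dimension, with multisite breathers of any core shape (Sec.~\ref{s3}). Members of the same family of degree six and eight have the same solutions, and we prove that these are linearly stable whenever the band lies between zero and twice the breather frequency (Sec.~\ref{s4}). Finally we allow any harmonic part, at the price of a higher degree (Sec.~\ref{s5}). As in \cite{of99} and in the inverse method of \cite{fzk99}, the potentials are designed for the purpose.

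\section{A quartic nearest-neighbour chain}
\label{s2}

Fix a frequency $\omega>0$, a decay factor $\lambda$ with $0<|\lambda|<1$, and a polynomial $F$ with derivative $f=F'$ such that
\begin{equation}
F(0)=0\;,\qquad f(0)\neq0\;,\qquad f(1)=0\;.
\label{F}
\end{equation}
Consider the chain with potential energy
\begin{equation}
W=\frac12\sum_l\left[\omega^2x_l^2+F(\rho_l)-F(x_l^2)\right]\;,\qquad
\rho_l=\frac{x_l^2-2\lambda x_lx_{l+1}+x_{l+1}^2}{1-\lambda^2}\;.
\label{W1}
\end{equation}
The bond variable can be written in two ways,
\begin{equation}
\rho_l=x_l^2+\frac{(x_{l+1}-\lambda x_l)^2}{1-\lambda^2}
=x_{l+1}^2+\frac{(x_l-\lambda x_{l+1})^2}{1-\lambda^2}\;.
\label{rho}
\end{equation}
The quadratic part of (\ref{W1}) gives the phonon band
\begin{equation}
\Omega_q^2=\omega^2+f(0)\gamma(q)\;,\qquad
\gamma(q)=\frac{1-2\lambda\cos q+\lambda^2}{1-\lambda^2}>0\;.
\label{band1}
\end{equation}

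Single out the bond $(0,1)$, and pair every other bond with the one of its two sites that is nearer to $(0,1)$. Each site is used once, so that
\begin{equation}
2W-\omega^2\|x\|^2=F(\rho_0)+\sum_{l\ge1}\left[F(\rho_l)-F(x_l^2)\right]
+\sum_{l\le-1}\left[F(\rho_l)-F(x_{l+1}^2)\right]\;.
\label{pair}
\end{equation}
By (\ref{rho}) the brackets are divisible by $(x_{l+1}-\lambda x_l)^2$ in the first sum and by $(x_l-\lambda x_{l+1})^2$ in the second. Their gradients vanish if both tails are geometric with ratio $\lambda$. The gradient of $F(\rho_0)$ vanishes if $\rho_0=1$. On such configurations the equations of motion reduce to $\ddot x=-\omega^2x$.

Now put $\lambda=\cos\alpha$ and
\begin{equation}
X_l(t)=\begin{cases}\lambda^{-l}\cos\omega t\;,& l\le0\;,\\
\lambda^{l-1}\cos(\omega t-\alpha)\;,& l\ge1\;.\end{cases}
\label{sol1}
\end{equation}
Then $X_1-\lambda X_0=\sin\alpha\sin\omega t$, and (\ref{rho}) gives $\rho_0=\cos^2\omega t+\sin^2\omega t=1$. \emph{Hence (\ref{sol1}) is an exact breather of the chain (\ref{W1}).} The nonlinearity switches off the central bond. A similar vanishing of an effective coupling produces compact modes in the Schr\"odinger chain of \cite{oje03}.

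The simplest choice is
\begin{equation}
f(\rho)=-\varepsilon(1-\rho)\;,\qquad \varepsilon>0\;.
\label{quartic}
\end{equation}
The anharmonic part of $W$ is then $W_4=\frac{\varepsilon}{4}\sum_l(\rho_l^2-x_l^4)\ge0$. Four is the lowest possible degree for an anharmonic potential that is bounded below. For example, $\lambda=-1/2$, $\varepsilon=3/2$ and $\omega^2=9/2$ give
\begin{equation}
W=\sum_l\left[\frac12(x_{l+1}-x_l)^2+\frac23\left(x_l^2+x_lx_{l+1}+x_{l+1}^2\right)^2-\frac38x_l^4\right]\;.
\label{example}
\end{equation}
The harmonic part is the ordinary acoustic chain. The breather is $(-2)^l\cos\omega t$ for $l\le0$ and $(-2)^{1-l}\cos(\omega t-2\pi/3)$ for $l\ge1$.

The phase lag in (\ref{sol1}) means that space and time do not separate, and this cannot be avoided. Let $x=uG(t)$, with $G$ nonconstant, solve any system of the class (\ref{H}). Then $\nabla W(gu)$ is parallel to $u$ for all $g$ in an interval. It is a polynomial in $g$, so each of its coefficients is parallel to $u$. The linear coefficient gives $W''(0)u=\kappa u$. The Fourier transform of $u$ is thus supported where $\Omega_q^2=\kappa$. This set has measure zero, because $\Omega_q^2$ is a nonconstant trigonometric polynomial, and so $u=0$. \emph{The separation ansatz of \cite{of99} therefore gives no breather in the class (\ref{H}), in any dimension.}

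We next show that the quartic chain is not integrable. Close it to a ring with an even number of sites, and suppose that it has a complete set of independent commuting polynomial integrals. Give $x_l$ weight one and $p_l$ weight two. By Ziglin's lemma \cite{z82}, the integrals can be replaced by as many polynomials in them whose parts of highest weight are independent. These parts commute with each other and with $\frac12\sum p_l^2+W_4$, so this homogeneous system is integrable too.

The theorem of Morales-Ruiz and Ramis \cite{mr01} says the following for degree four. If $\frac12\sum p_l^2+W_4$ is completely integrable by meromorphic functions and $\nabla W_4(c)=c\ne0$, then every eigenvalue of $W_4''(c)$ has one of the forms
\begin{equation}
j(2j-1)\;,\qquad \frac38+2j(j+1)\;,\qquad \frac29(1+3j)^2-\frac18\;,\qquad j\in\mathbb Z\;.
\label{table}
\end{equation}
For $x_l=a+(-1)^lb$ the value of $W_4$ per site is
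\begin{equation}
\frac\varepsilon4\left[\left(\frac{2a^2}{1+\lambda}+\frac{2b^2}{1-\lambda}\right)^2-a^4-6a^2b^2-b^4\right]
\equiv w_0a^4+w_1a^2b^2+w_2b^4\;,
\end{equation}
with $w_0>0$. We can take for $c$ the constant vector with $a^2=1/(4w_0)$. The Hessian at $c$ is circulant, and its eigenvalue on $(-1)^l$ is
\begin{equation}
\frac{w_1}{2w_0}=\frac{(1+\lambda)(1+3\lambda^2)}{(1-\lambda)^2(3+\lambda)}
=\frac13+\frac{8\lambda(1+\lambda+\lambda^2)}{3(1-\lambda)^2(3+\lambda)}\;.
\label{eig}
\end{equation}
For $-1<\lambda<0$ this lies in $(0,1/3)$. The only number (\ref{table}) in that interval is $7/72$, and equating it to (\ref{eig}) gives a cubic equation for $\lambda$. The change $x_l\to(-1)^lx_l$ reverses the sign of $\lambda$. \emph{Apart from at most three values of $|\lambda|$, no even ring of the quartic model is completely integrable by polynomials.} This includes (\ref{example}), where the eigenvalue is $7/45$.

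\section{Cell models in $d$ dimensions}
\label{s3}

For an integer interval $I=[a,b]$ define a symmetric operator $M_I\ge0$ on sequences by
\begin{equation}
\langle x,M_Ix\rangle=x_a^2+\sum_{j=a}^{b-1}\frac{(x_{j+1}-\lambda x_j)^2}{1-\lambda^2}
=x_b^2+\sum_{j=a}^{b-1}\frac{(x_j-\lambda x_{j+1})^2}{1-\lambda^2}\;.
\label{M}
\end{equation}
The two expressions agree by (\ref{rho}). They show that $M_I$ increases when $I$ is enlarged on either side.

Fix $N\ge1$. Call the intervals $[n,n+N]$ long and the intervals $[n,n+N-1]$ short. A cell is a product $C=C_1\times\dots\times C_d$ of long or short intervals. Its sign $\sigma_C$ is $+1$ or $-1$ according as the number of short factors is even or odd. With $F$ as in (\ref{F}), consider
\begin{equation}
W=\frac{\omega^2}{2}\|x\|^2+\frac12\sum_C\sigma_CF(\rho_C)\;,\qquad
\rho_C=\langle x,M_Cx\rangle\;,\qquad M_C=M_{C_1}\otimes\dots\otimes M_{C_d}\;.
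\label{Wd}
\end{equation}
The sum converges absolutely, since $F(0)=0$ and $\sum_C\rho_C\le{\rm const}\,\|x\|^2$. The potential has all the symmetries of the hypercubic lattice. For $N=1$ the cells are the sites, bonds, plaquettes and so on, and $d=N=1$ gives back (\ref{W1}). The alternating sum has the form used in Kikuchi's cluster method \cite{k51}, and $M_I$ is the inverse covariance matrix of a Gaussian Markov chain \cite{l96}.

We extend the pairing (\ref{pair}), first on one axis. The interval $[0,N]$ stays alone, and we put $B_0=M_{[0,N]}$. For $n\ne0$ we pair $[n,n+N]$ with the short interval obtained by deleting its right end if $n>0$ and its left end if $n<0$. Each short interval is used once. Let $B_n$ be the operator of the long interval minus that of its partner. By (\ref{M}),
\begin{equation}
\langle x,B_nx\rangle=\frac{1}{1-\lambda^2}
\begin{cases}(x_{n+N}-\lambda x_{n+N-1})^2\;,&n>0\;,\\
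(x_n-\lambda x_{n+1})^2\;,&n<0\;.\end{cases}
\label{B}
\end{equation}
Moreover $\sum_{|n|\le m}B_n=M_{[-m,m+N]}$, which increases to the convolution operator with symbol $\gamma(q)$ as $m\to\infty$.

Taking products, we divide the cells into blocks labelled by ${\bf n}\in\mathbb Z^d$. Block ${\bf 0}$ consists of the single cell $[0,N]^d$, which we call the core. In every other block the signs add up to zero. In each block
\begin{equation}
\sum_{C\in\,{\rm block}\ {\bf n}}\sigma_CM_C=B_{n_1}\otimes\dots\otimes B_{n_d}\equiv B_{\bf n}\ge0\;.
\label{block}
\end{equation}
The operator $\Gamma=\sum_{\bf n}B_{\bf n}$ has the symbol $\prod_i\gamma(q_i)$. Since tensor products preserve the order of nonnegative operators,
\begin{equation}
M_C\le\Gamma\;,\qquad \gamma_*^{-1}\le\Gamma\le\gamma_*\equiv\left(\frac{1+|\lambda|}{1-|\lambda|}\right)^d\;.
\label{Gamma}
\end{equation}
The phonon band is
\begin{equation}
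\Omega_{\bf q}^2=\omega^2+f(0)\prod_{i=1}^d\gamma(q_i)\;.
\label{bandd}
\end{equation}
It is dispersive in every lattice direction.

Let $\mathcal V$ be the space of configurations
\begin{equation}
x_{\bf l}=\lambda^{|l_1-l_1^*|+\dots+|l_d-l_d^*|}\,x_{{\bf l}^*}\;,
\label{V}
\end{equation}
where ${\bf l}^*$ is the core site nearest to ${\bf l}$. The $(N+1)^d$ core values are arbitrary. By (\ref{B}), each $B_n$ with $n\ne0$, acting along any axis, annihilates $\mathcal V$. Exchanging a long factor of $C$ for its partner therefore leaves $M_Cx$ unchanged when $x\in\mathcal V$. So all cells of block ${\bf n}$ share the same vector $M_Cx$ and the same value of $\rho_C$, which we call $r_{\bf n}$. Summing block by block we find, for $x\in\mathcal V$,
\begin{equation}
\nabla W-\omega^2x=\sum_C\sigma_Cf(\rho_C)M_Cx=\sum_{\bf n}f(r_{\bf n})B_{\bf n}x=f(r_{\bf 0})B_{\bf 0}x\;.
\label{force}
\end{equation}
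This vanishes if $r_{\bf 0}=\langle x,B_{\bf 0}x\rangle=1$. \emph{Hence for all $u,v\in\mathcal V$ with}
\begin{equation}
\langle u,B_{\bf 0}u\rangle=\langle v,B_{\bf 0}v\rangle=1\;,\qquad\langle u,B_{\bf 0}v\rangle=0\;,
\label{ortho}
\end{equation}
\emph{the lattice (\ref{Wd}) has the exact, exponentially localized breather}
\begin{equation}
x(t)=u\cos\omega t+v\sin\omega t\;.
\label{sold}
\end{equation}

The form $B_{\bf 0}$ is positive definite on the core values. Any nonzero pattern on the core can thus be normalized and taken as $u$. One and the same Hamiltonian carries all these multisite breathers.

One example is $x_{\bf l}=X_{l_1}(t)\lambda^{|l_2|+\dots+|l_d|}$, with $X$ from (\ref{sol1}). Another, for $d=2$ and $N=1$, is a vortex. The four sites $j=0,\dots,3$ around the central plaquette move as $\sqrt{(1-\lambda^2)/2}\,\cos(\omega t-j\pi/2)$, and (\ref{V}) gives the rest.

To identify the ground state, take the $2^d$ cells with a given lower corner. Label them by the set $S$ of their long directions. Expanding each long factor as the short one plus a nonnegative remainder gives $\rho_S=\sum_{S'\subset S}e_{S'}$ with $e_{S'}\ge0$. By inclusion and exclusion,
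\begin{equation}
\Delta_k\equiv\sum_S(-1)^{d-|S|}\rho_S^k=\sum_{S_1\cup\dots\cup S_k=\{1,\dots,d\}}e_{S_1}\cdots e_{S_k}\ge0\;.
\label{Delta}
\end{equation}
For the choice (\ref{quartic}) the quartic part of $W$ is the sum of $\varepsilon\Delta_2/4$ over all corners, and is nonnegative. So $x=0$ is the ground state whenever $\Omega_{\bf q}^2\ge0$ for all ${\bf q}$.

\section{Linear stability}
\label{s4}

The solutions (\ref{sold}) are the same for every $F$ obeying (\ref{F}). We now assume in addition that
\begin{equation}
f'(1)=0\;,\qquad 0<\frac{f(\rho)}{f(0)}\le1\ \ (0\le\rho<1)\;,\qquad
0<\Omega_{\bf q}^2<4\omega^2\ \ \text{for all }{\bf q}\;.
\label{hyp}
\end{equation}
We will show that all solutions of the linearized equations are then bounded. The argument is an operator version of the Lyapunov--Krein stability test for Hill equations \cite{ys75}. We give it in full, because here the spectrum is continuous and the inequalities of that test are not strict. Below, $c$ denotes various positive constants.

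The Hessian of (\ref{Wd}) is
\begin{equation}
W''=\omega^2+\sum_C\sigma_C\left[f(\rho_C)M_C+2f'(\rho_C)(M_Cx)(M_Cx)^T\right]\;.
\end{equation}
Along a breather, the terms with $f'$ cancel in each block ${\bf n}\ne{\bf 0}$. In block ${\bf 0}$ that term vanishes because $f'(1)=0$. Put $\mu=f(0)\gamma_*$. The linearized equation becomes
\begin{equation}
\ddot y+\omega^2y+\mu\,b(t)y=0\;,\qquad
b(t)=\frac1{\gamma_*}\sum_{\bf n}\frac{f(r_{\bf n}(t))}{f(0)}B_{\bf n}\;.
\label{hill}
\end{equation}
Each $r_{\bf n}(t)$ is a trigonometric polynomial of period $T=\pi/\omega$. By (\ref{Gamma}), $0\le r_{\bf n}\le\langle x,\Gamma x\rangle=r_{\bf 0}=1$, and so $0\le b(t)\le1$. The number $\nu=\sqrt{\omega^2+\mu}$ is a band edge. It satisfies $0<\nu<2\omega$ and $\nu\ne\omega$.

We first remove the neutral modes. Since $r_{\bf n}(t)\to0$ uniformly in $t$ as $|{\bf n}|\to\infty$, the set $Z$ of blocks with $r_{\bf n}(t)\equiv1$ is finite. The nonnegative operator $\sum_{{\bf n}\notin Z}B_{\bf n}$ differs from $\Gamma$ by finite rank. Its kernel is therefore finite-dimensional, and it is bounded below by $c$ on the orthogonal complement $\mathcal K$. On the kernel $b(t)=0$, and (\ref{hill}) describes oscillators of frequency $\omega$. As $b(t)$ is symmetric, it preserves $\mathcal K$. From now on we work in $\mathcal K$.

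For ${\bf n}\notin Z$ the equation $r_{\bf n}(t)=1$ has finitely many roots per period, and all but finitely many $r_{\bf n}$ stay below $1/2$. So there is a time interval $\mathcal J\subset[0,T]$ on which $f(r_{\bf n})/f(0)\ge c$ for all ${\bf n}\notin Z$. Hence $b(t)\ge c$ for $t\in\mathcal J$. The interpolating operators $b_s(t)=1-s+s\,b(t)$, $0\le s\le1$, then satisfy
\begin{equation}
0\le b_s(t)\le1\ \ \text{for all }t\;,\qquad b_s(t)\ge c\ \ \text{for }t\in\mathcal J\;.
\label{bs}
\end{equation}
All constants below are independent of $s$.

Consider $\mathcal L_s=-d^2/dt^2-\omega^2-\mu b_s(t)$ on functions of period $2T$ with values in $\mathcal K$. Write $(\cdot,\cdot)$ and $|\cdot|$ for the $L^2$ product and norm over this period, and $|\cdot|_{\mathcal J}$ for the norm over $\mathcal J$. Split $y=y_0+y_1+y_2$ into its mean, its part of frequency $\omega$, and its part with frequencies $2\omega$ and higher. For $\mu<0$ put $y_-=y_0$ and $y_+=y_1+y_2$. Then (\ref{bs}) gives
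\begin{equation}
(y_-,\mathcal L_sy_-)\le-\nu^2|y_-|^2\;,\qquad
(y_+,\mathcal L_sy_+)\ge3\omega^2|y_2|^2+c|y_+|_{\mathcal J}^2\;.
\end{equation}
For $\mu>0$ put $y_-=y_0+y_1$ and $y_+=y_2$. Then
\begin{equation}
(y_-,\mathcal L_sy_-)\le-\omega^2|y_0|^2-c|y_-|_{\mathcal J}^2\;,\qquad
(y_+,\mathcal L_sy_+)\ge(4\omega^2-\nu^2)|y_+|^2\;.
\end{equation}
The functions $\cos\omega t$ and $\sin\omega t$ are linearly independent on $\mathcal J$. Thus $c|y_1|\le|y_1|_{\mathcal J}\le|y_1+y_j|_{\mathcal J}+|y_j|$ for $j=0,2$. In both cases it follows that $\pm(y_\pm,\mathcal L_sy_\pm)\ge c|y_\pm|^2$. The mixed terms in $(y_+-y_-,\mathcal L_sy)$ cancel, so this product is at least $c|y|^2$, and
\begin{equation}
|\mathcal L_sy|\ge c|y|\;.
\label{gap}
\end{equation}

Let $S_s$ be the map which advances $z=(y,\dot y)$ from time $0$ to time $T$ under (\ref{hill}) with $b_s$ in place of $b$. Take the solution $y$ with initial data $z$, and put $m=S_s^2z-z$. Let $\chi(t)$ be the cubic polynomial with data $0$ at $t=0$ and data $m$ at $t=2T$. Then $y-\chi$ satisfies periodic boundary conditions, and $|\mathcal L_s(y-\chi)|=O(\|m\|)$. By (\ref{gap}), $|y|=O(\|m\|)$. The differential equation gives the same bound for $|\ddot y|$, and hence for $\|z\|$. We have shown that
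\begin{equation}
\|(S_s^2-1)z\|\ge c\|z\|\;.
\label{gap2}
\end{equation}

With $J(y,p)=(-p,y)$, the map $S_s$ is symplectic, $S_s^TJS_s=J$. The operator
\begin{equation}
Q_s=J\left(S_s-S_s^{-1}\right)=JS_s+(JS_s)^T
\end{equation}
is therefore symmetric and obeys $S_s^TQ_sS_s=Q_s$. It is bounded and norm-continuous in $s$. By (\ref{gap2}) its spectrum avoids a fixed interval around zero. At $s=0$ all oscillators have frequency $\nu$, so
\begin{equation}
Q_0=2\sin(\pi\nu/\omega)\,{\rm diag}\left(\nu,\nu^{-1}\right)
\end{equation}
is definite. The spectrum of a symmetric operator moves continuously and cannot cross the gap. So $Q_1$ is definite as well, and $|\langle z,Q_1z\rangle|^{1/2}$ is an equivalent norm which the period map $S_1$ preserves.

\emph{Under (\ref{hyp}), every breather (\ref{sold}) is linearly stable: all solutions of the linearized equations on the infinite lattice satisfy}
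\begin{equation}
\sup_t\left(\|y(t)\|+\|\dot y(t)\|\right)\le{\rm const}\left(\|y(0)\|+\|\dot y(0)\|\right)\;.
\end{equation}
This holds for every dimension, decay factor, core size and core pattern.

Two examples, with $\varepsilon>0$, are
\begin{equation}
f=\varepsilon(1-\rho)^2\;,\quad\varepsilon\gamma_*<3\omega^2\;;\qquad\qquad
f=-\varepsilon(1-\rho)^3\;,\quad\varepsilon\gamma_*<\omega^2\;.
\label{stableex}
\end{equation}
The first potential has degree six. Its breathers lie below the band, and the inequality says that $2\omega$ lies above it. The second has degree eight, and its breathers lie above the band. There the inequality only says that all phonon frequencies are positive.

In both examples $x=0$ is a strict local minimum of $W$. It is also the global one under an explicit condition. If $\rho$ belongs to the cell with all factors long, (\ref{Delta}) gives $\Delta_k\le\rho^k$ and $\Delta_{k+1}\ge\rho\Delta_k$. Hence $\Delta_{k+1}/(k+1)-\Delta_k\ge-3\rho$ for $k=2,3$. Summing over corners yields $2W\ge[\min\Omega_{\bf q}^2-3\varepsilon\gamma_*(N+1)^d]\,\|x\|^2$, and it suffices that the bracket be positive.

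\section{Models with a prescribed phonon band}
\label{s5}

The band (\ref{bandd}) has a product form. We now start from any symmetric, translation-invariant matrix $A\ge0$ of finite range, with symbol $\Omega_{\bf q}^2$, for instance the nearest-neighbour lattice. Let $\omega>0$ be any frequency outside the band. Then $L=A-\omega^2$ is definite, and its Green function
\begin{equation}
(L^{-1})_{\bf lm}=\int\frac{{\rm d}^dq}{(2\pi)^d}\,\frac{\cos{\bf q}\cdot({\bf l}-{\bf m})}{\Omega_{\bf q}^2-\omega^2}
\label{green}
\end{equation}
decays exponentially, because the integrand is analytic. As in \cite{st88,of99}, we regard the breather as a mode bound to a defect of its own making. The task is to find a polynomial which recognizes where the defect should be. We also include $r\ge0$ internal coordinates $\xi=(\xi_1,\dots,\xi_r)$ with an arbitrary polynomial potential $V(\xi)$.

Take any finitely supported sequences $a,a'$ and any set $\Lambda$ of $r+2$ sites. Choose an integer $R$ such that the slab $|l_1|<R/2$ contains the supports of $a$, of $a'$, and of $Lx$ for all $x$ supported in $\Lambda$. Let ${\bf m}_1,\dots,{\bf m}_4$ be the sites $R,4R,9R,11R$ on the first axis, and let $1_{\bf m}$ denote the unit vector at site ${\bf m}$. For any $\eta>0$ put
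\begin{equation}
u=L^{-1}\left(a+\eta1_{{\bf m}_1}+\eta1_{{\bf m}_2}\right)\;,\qquad
v=L^{-1}\left(a'+\eta1_{{\bf m}_3}+\eta1_{{\bf m}_4}\right)\;.
\label{uv}
\end{equation}
Choose orthonormal vectors $g_1,\dots,g_r$ supported in $\Lambda$ and orthogonal to $u$ and $v$. Our ansatz is
\begin{equation}
x(t)=u\cos\omega t+v\sin\omega t+\sum_{j=1}^r\xi_j(t)g_j\;.
\label{ansatz}
\end{equation}

Define the translations $(\tau_{\bf n}x)_{\bf l}=x_{{\bf l}+{\bf n}}$ and the local quadratic form
\begin{equation}
\phi(x)=\eta^{-2}\left[(Lx)_{{\bf m}_1}(Lx)_{{\bf m}_2}+(Lx)_{{\bf m}_3}(Lx)_{{\bf m}_4}\right]\;.
\end{equation}
For (\ref{ansatz}), $Lx$ is supported in the slab and on the four marked sites. In this set the separation $3R$ along the first axis occurs only between ${\bf m}_1$ and ${\bf m}_2$. The separation $2R$ occurs only between ${\bf m}_3$ and ${\bf m}_4$. Therefore, at all times,
\begin{equation}
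\phi(\tau_{\bf n}x(t))=\delta_{\bf n0}\left(\cos^2\omega t+\sin^2\omega t\right)=\delta_{\bf n0}\;.
\label{marker}
\end{equation}

Next we build the defect. Let $\Pi$ be the projection onto the span of $u,v$ which is orthogonal for the definite form $\langle\cdot,L\cdot\rangle$, and put
\begin{equation}
K_0=A-L\Pi=\omega^2+L(1-\Pi)\;.
\end{equation}
The matrix $L\Pi$ is symmetric, and its range is spanned by $Lu$ and $Lv$. So it has finitely many nonzero entries. We have $K_0u=\omega^2u$ and $K_0v=\omega^2v$. Also $K_0\ge A$ if $L<0$, and $K_0\ge\omega^2$ if $L>0$. Let $P$ be the orthogonal projection onto the span of the $g_j$, and put $K=(1-P)K_0(1-P)$. Then $K-A$ has finitely many nonzero entries, $Ku=\omega^2u$, $Kv=\omega^2v$ and $Kg_j=0$.

For an even integer $k\ge4$ let
\begin{equation}
h(\phi)=\left[1-(1-\phi)^k\right]^k\;,\qquad
w(x)=\frac12\langle x,(K-A)x\rangle+V\left(\langle g_1,x\rangle,\dots,\langle g_r,x\rangle\right)\;,
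\end{equation}
and consider the potential
\begin{equation}
W=\frac12\langle x,Ax\rangle+\sum_{\bf n}h\left(\phi(\tau_{\bf n}x)\right)w(\tau_{\bf n}x)\;.
\label{WA}
\end{equation}
It is polynomial, translation invariant and of finite range, and its harmonic part is $A$. For $r=0$ and $\omega$ above the band all its terms are nonnegative. With $\xi_j=\langle g_j,x\rangle$ we can rewrite it as
\begin{equation}
W=\frac12\langle x,Kx\rangle+V(\xi)+\sum_{\bf n}\left[h\left(\phi(\tau_{\bf n}x)\right)-\delta_{\bf n0}\right]w(\tau_{\bf n}x)\;.
\label{WA2}
\end{equation}
The polynomial $h$ has a zero of order $k$ at $0$, and $h-1$ has one at $1$. By (\ref{marker}), each bracket in (\ref{WA2}) vanishes to order $k$ along (\ref{ansatz}). There
\begin{equation}
\nabla W=\omega^2(u\cos\omega t+v\sin\omega t)+\sum_j\frac{\partial V}{\partial\xi_j}\,g_j\;.
\end{equation}
\emph{Hence (\ref{ansatz}) is an exact, exponentially localized solution of the lattice (\ref{WA}) whenever $\ddot\xi=-\nabla V(\xi)$.}

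For $r=0$ we obtain periodic breathers. The pairs (\ref{uv}) are dense among all pairs of square summable sequences. So every localized motion with the single frequency $\omega$ is approximated arbitrarily well by an exact breather of some lattice (\ref{WA}).

For $V=\frac12\sum\nu_j^2\xi_j^2$ we obtain explicit quasiperiodic breathers, with arbitrary extra frequencies $\nu_j>0$. Such solutions are not expected in generic dispersive lattices, since combination frequencies fall into the band \cite{f94}. They were known for lattices with a phase symmetry \cite{ja97} or without linear dispersion \cite{y02}. In (\ref{ansatz}) the extra frequencies stay on $\Lambda$ and never reach the tails. In the same way, every bounded chaotic orbit of a polynomial potential $V$ gives a chaotic motion of the lattice which stays localized forever.

For stability, let $r=0$ or $V=\frac12\sum\nu_j^2\xi_j^2$, and assume $\min\Omega_{\bf q}>0$. Then $\tilde K=K+\sum\nu_j^2g_jg_j^T\ge c>0$. Add to the solution a perturbation $y$ with $\|y\|\le1$. The gradient of the term ${\bf n}$ in (\ref{WA2}) is $O(\|y\|_{\bf n}^{k-1})$, where $\|y\|_{\bf n}$ is the norm over the finitely many sites entering that term. Since $\sum_{\bf n}\|y\|_{\bf n}^2=O(\|y\|^2)$, the full nonlinear equation for $y$ is
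\begin{equation}
\ddot y+\tilde Ky=O\left(\|y\|^{k-1}\right)\;,
\end{equation}
uniformly in time. The norm $E=(\|\dot y\|^2+\langle y,\tilde Ky\rangle)^{1/2}$ is conserved by the linearized equation, and obeys $|\dot E|=O(E^{k-1})$ under the full one. \emph{These breathers are linearly stable, and a perturbation of small size $\zeta$ remains $O(\zeta)$ for $|t|\le c\,\zeta^{2-k}$.} The exponent $k$ can be chosen as large as we wish.

\section{Conclusions}

Explicit, exponentially localized breathers exist in every dimension for polynomial potentials of finite range with dispersive phonons. The singular potentials of \cite{of99} are not needed once a single spatial profile is replaced by two profiles oscillating in quadrature. For the new models we obtained multisite solutions and proved linear stability, the two directions proposed in \cite{of99}. We also proved that the quartic chain is not integrable by polynomials.

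The models are not generic. The breather frequency is fixed by the Hamiltonian and, unlike in \cite{of99}, the overall amplitude cannot be rescaled. The potentials of Sec.~\ref{s5} have high degree and depend on the chosen profile. The proof in Sec.~\ref{s4} needs $f'(1)=0$, so it does not decide the stability of the quartic breathers. Their stability, and the nonlinear stability of the breathers in the models (\ref{stableex}), remain open.

\begin{thebibliography}{99}
\bibitem{st88} A. J. Sievers and S. Takeno, Phys. Rev. Lett. {\bf 61}, 970 (1988).
\bibitem{ma94} R. S. MacKay and S. Aubry, Nonlinearity {\bf 7}, 1623 (1994).
\bibitem{fg08} S. Flach and A. V. Gorbach, Phys. Rep. {\bf 467}, 1 (2008).
\bibitem{of99} A. A. Ovchinnikov and S. Flach, Phys. Rev. Lett. {\bf 83}, 248 (1999); arXiv:patt-sol/9905005.
\bibitem{al76} M. J. Ablowitz and J. F. Ladik, J. Math. Phys. {\bf 17}, 1011 (1976).
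\bibitem{bl14} M. M. Bogdan and D. V. Laptev, J. Phys. Soc. Jpn. {\bf 83}, 064007 (2014).
\bibitem{krss05} A. Khare, K. \O. Rasmussen, M. R. Samuelsen and A. Saxena, J. Phys. A {\bf 38}, 807 (2005).
\bibitem{lpr00} A. Lahiri, S. Panda and T. K. Roy, Phys. Rev. Lett. {\bf 84}, 3570 (2000).
\bibitem{gm08} O. V. Gendelman and L. I. Manevitch, Phys. Rev. E {\bf 78}, 026609 (2008).
\bibitem{gg16} I. Grinberg and O. V. Gendelman, arXiv:1604.02296 and arXiv:1705.06248.
\bibitem{cck05} A. Comech, J. Cuevas and P. G. Kevrekidis, Physica D {\bf 207}, 137 (2005).
\bibitem{kk02} P. G. Kevrekidis and V. V. Konotop, Phys. Rev. E {\bf 65}, 066614 (2002).
\bibitem{dmf18} C. Danieli, A. Maluckov and S. Flach, Low Temp. Phys. {\bf 44}, 678 (2018).
\bibitem{fzk99} S. Flach, Y. Zolotaryuk and K. Kladko, Phys. Rev. E {\bf 59}, 6105 (1999).
\bibitem{oje03} M. \"Oster, M. Johansson and A. Eriksson, Phys. Rev. E {\bf 67}, 056606 (2003).
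\bibitem{z82} S. L. Ziglin, Funct. Anal. Appl. {\bf 16}, 181 (1982).
\bibitem{mr01} J. J. Morales-Ruiz and J.-P. Ramis, Methods Appl. Anal. {\bf 8}, 113 (2001). For a survey see A. J. Maciejewski and M. Przybylska, arXiv:0912.1046.
\bibitem{k51} R. Kikuchi, Phys. Rev. {\bf 81}, 988 (1951).
\bibitem{l96} S. L. Lauritzen, {\it Graphical Models} (Oxford University Press, Oxford, 1996).
\bibitem{ys75} V. A. Yakubovich and V. M. Starzhinskii, {\it Linear Differential Equations with Periodic Coefficients} (Wiley, New York, 1975).
\bibitem{f94} S. Flach, Phys. Rev. E {\bf 50}, 3134 (1994).
\bibitem{ja97} M. Johansson and S. Aubry, Nonlinearity {\bf 10}, 1151 (1997).
\bibitem{y02} X. Yuan, Commun. Math. Phys. {\bf 226}, 61 (2002).
\end{thebibliography}

\end{document}
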